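\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Su}{\mathbb{S}}
\newcommand{\No}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}

\title{Maps with prescribed face degrees on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic structure of the generating functions of maps, and of bipartite maps, on any non-orientable surface, with one weight for each face degree. When degrees are bounded, a single change of variables makes the rooted series of all surfaces rational, with denominator a power of a product $\Pi=\prod_{1\le i\le j\le d}(1-\rho_i\rho_j)$. The unrooted series has the same form in negative Euler characteristic, and for the Klein bottle it equals $\log(1/\Pi)$. We prove a reciprocity theorem: inverting the $\rho_i$ produces a series that counts maps with marked vertices. It implies that the rooted series of every non-orientable surface has degree exactly $2^d$ over the field of parameters of the orientable theory. In particular, the formulas in finitely many ``moments'' known for orientable surfaces have no analogue on any non-orientable one. We also extend Tutte's formula for bipartite maps with given face degrees to the projective plane and the Klein bottle.
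\end{abstract}

\section{Introduction}

A \emph{map} is a connected graph drawn on a closed surface so as to cut it into disks. One of the first results of map enumeration is Tutte's formula \cite{Tutte}: the number of rooted bipartite maps on the sphere with $n$ edges, $v$ vertices, and $m_k$ faces of degree $2k$ for each $k$, is
\begin{equation}\label{eq:slicings}
\frac{2\,n!}{v!}\prod_{k\ge1}\frac1{m_k!}\binom{2k-1}{k}^{m_k}.
\end{equation}
On the other orientable surfaces this formula gives way to a structure theorem. The generating function of rooted maps of fixed genus, with a weight for each face degree, is a rational function of the planar parameters and of \emph{finitely many} linear combinations of the rescaled weights. These are the ``moments'' of Ambj\o rn, Chekhov, Kristjansen and Makeenko \cite{ACKM}. The statement follows from the topological recursion \cite{Eynard}, and for bipartite maps it is a theorem of Chapuy and Fang \cite{CF}. See \cite{BGH,GXYZ} for recent work on the orientable case.

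On non-orientable surfaces, structure theorems are available when degrees are not recorded. After the work of Bender, Canfield and Robinson \cite{BC86,BCR}, Arqu\`es and Giorgetti \cite{AG} described the series of rooted maps by vertices and faces on every surface, and Do\l\k{e}ga and Lepoutre \cite{DL} gave a bijective proof. When only edges are counted, with a weight $p$, the series is a rational function of the parameter $\rho$ defined by
\begin{equation}\label{eq:rho}
p=\frac{\rho(1+\rho+\rho^2)}{(1+4\rho+\rho^2)^2}.
\end{equation}
Restricted degrees were studied by Gao \cite{Gao91,Gao93}, mainly with a view to asymptotics, and can be handled by the bijections of \cite{CD17,Bettinelli}.

Another line of work comes from $\beta$-ensembles of random matrices. Chekhov and Eynard \cite{CE} solved their loop equations by a recursion made of contour integrals. Its first steps were made explicit in \cite{BMS}, and it was recast as the \emph{refined topological recursion} in \cite{KO}. The result closest to ours is due to Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO}, who prove that this recursion computes the series of maps and bipartite maps with bounded face degrees on all surfaces. These series are thus rational on the spectral curve, as functions of the variables that mark boundary lengths. Unlike the orientable recursion, the refined one takes residues at half of the zeros of the kernel, so it expresses the answer in terms of these zeros.

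The purpose of this paper is to find what the orientable structure theorem becomes on a non-orientable surface, that is, to describe the dependence on the \emph{face weights}. Taking the zeros of the kernel as coordinates, we find the denominators of the rooted series and prove that the unrooted series are rational too (Theorem~\ref{thm:rational}). For the Klein bottle we obtain a product formula (Theorem~\ref{thm:small}), and we extend \eqref{eq:slicings} to the first two non-orientable surfaces. We then ask whether the zeros of the kernel could cancel from the final answer, as they do in the orientable case. We show that no cancellation takes place, for any non-orientable surface and any bound on the degrees (Theorem~\ref{thm:degree}). This rests on a combinatorial reciprocity (Theorem~\ref{thm:reciprocity}), and it rules out any formula in finitely many moments. To our knowledge, these results are new.

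To be precise about what is borrowed, the recursion of Proposition~\ref{prop:rec} is a formal power series version of the one of \cite{CE}. We put the Tutte equation in kernel form and use the antisymmetry of the kernel as in \cite{Eynard,CF}. The first step of the recursion, which gives the series of the projective plane, and the position of the poles in the boundary variables, are known \cite{BMS,KO,CDO}. The second correction to the free energy of a $\beta$-ensemble, to which the Klein bottle contributes, has been written in integral form \cite{Chekhov}. We reprove what we need of this material.

Section~\ref{sec:main} contains the definitions and the statements. In Section~\ref{sec:Tutte} we solve the Tutte equation and prove the results on rooted series, postponing two propositions to Section~\ref{sec:P}. Unrooted series are treated in Section~\ref{sec:unroot}, and the results specific to bipartite maps in Section~\ref{sec:bip}. We end with some comments in Section~\ref{sec:final}.

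\section{Maps, changes of variables, and the main results}\label{sec:main}

\subsection{Surfaces and maps}

Surfaces are compact, connected and without boundary. A surface of Euler characteristic $2-h$ has \emph{Euler genus} $h$. We write $\No_h$ for the non-orientable surface of Euler genus $h\ge1$, so that $\No_1$ is the projective plane and $\No_2$ the Klein bottle. Maps may have loops and multiple edges. A map is \emph{rooted} by choosing a corner and an orientation of that corner, and rooted maps are considered up to homeomorphism.

We treat two families at once, and distinguish them by a parameter $m$.
\begin{itemize}
\item If $m=1$, maps are \emph{bipartite}: their vertices are properly coloured black and white, and the root corner is white. The \emph{size} of a face is half its degree.
\item If $m=2$, maps are arbitrary, and the \emph{size} of a face is its degree.
\end{itemize}
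A face of size $k$ has weight $p_k$. We write $p_\fm$ for the product of the face weights of a map $\fm$, and $n(\fm)$, $v(\fm)$ for its numbers of edges and vertices. For a surface $\Su$, let
\[
R_\Su=\sum_\fm p_\fm,\qquad L_\Su=\sum_\fm\frac{p_\fm}{m\,n(\fm)},
\]
the sums being over rooted maps on $\Su$ with at least one edge. An unrooted map has $2m\,n(\fm)/|\mathrm{Aut}\,\fm|$ rootings, so $L_\Su$ counts unrooted maps with weight $2/|\mathrm{Aut}\,\fm|$.

\subsection{The changes of variables}\label{sec:change}

Let the variables $x$ and $w$ be related by
\begin{equation}\label{eq:xw}
\frac1x=s+\gamma\Big(w+\frac1w\Big),
\end{equation}
and define $\Theta$ and $u_0,u_1,\dots$ by
\[
\Theta=x^{-m}-\sum_{k\ge1}p_kx^{-k},\qquad (\gamma x)^{m-1}\Theta=u_0+\sum_{j\ge1}u_j(w^j+w^{-j}).
\]
The planar parameters $s$ and $\gamma$ are the unique power series in the $p_k$ such that $\gamma$ has constant term $1$ and
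\[
s=2\gamma,\ \ u_0=2\quad(m=1),\qquad\qquad u_0=0,\ \ u_1=1\quad(m=2).
\]
For $m=1$ this says that $\gamma=1+\sum_k\binom{2k-1}{k}p_k\gamma^k$. The main role is played by the series
\[
M(w)=\sum_{j\ge1}u_j\frac{w^{-j}-w^j}{w^{-1}-w}.
\]
It is invariant under $w\mapsto1/w$ and equals $1$ when all the $p_k$ vanish. It also satisfies
\begin{equation}\label{eq:norm}
[w^0]M-[w^m]M=1.
\end{equation}
Indeed, for $m=2$ the left-hand side is $u_1$. For $m=1$ it is $u_1-u_2+u_3-\cdots$, which equals $u_0/2$ because $\Theta$ vanishes at $w=-1$. We define series $\lambda_j$ by
\[
\log\frac1M=\lambda_0+\sum_{j\ge1}\lambda_j(w^j+w^{-j}).
\]

We say that \emph{sizes are bounded by $K$} if $p_k=0$ for $k>K$. We then always assume that $K>m$, and we set
\[
d=K-m.
\]
In this case $M$ is a Laurent polynomial of degree $d$. It factors in a unique way as
\begin{equation}\label{eq:factor}
M(w)=\frac{N(w)N(1/w)}{E},\qquad N(w)=1+\sum_{j=1}^d(-1)^je_jw^j,\qquad E=\big([w^0]-[w^m]\big)N(w)N(1/w),
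\end{equation}
where the $e_j$ are series without constant term. Indeed, by \eqref{eq:norm} it suffices to match the coefficients of $w^1,\dots,w^d$, and on the right-hand side their linear parts are $(-1)^je_j$.

Conversely, $s,\gamma,e_1,\dots,e_d$ determine $M$, then the $u_j$, then $\Theta$. So \emph{the weights $p_1,\dots,p_K$ are explicit rational functions of $s,\gamma,e_1,\dots,e_d$}. Omitting $s$ when $m=1$, these are $K$ independent variables. We view the $e_j$ as the elementary symmetric functions of indeterminates $\rho_1,\dots,\rho_d$, so that $N(w)=\prod_i(1-\rho_iw)$ and $j\lambda_j=\sum_i\rho_i^j$ for $j\ge1$. Setting $\rho_d=0$ amounts to replacing $K$ by $K-1$. Finally, let
\[
\Pi=\prod_{1\le i\le j\le d}(1-\rho_i\rho_j).
\]

\subsection{The main results}

\begin{thm}[Rationality]\label{thm:rational}
Let $\Su$ be a surface of Euler genus $h\ge1$, and let sizes be bounded by $K$. Then
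\[
R_\Su\in\frac{E^{h-1}}{\Pi^{5h}}\,\Q[s,\gamma,e_1,\dots,e_d],
\qquad\text{and if $h\ge3$,}\qquad
L_\Su\in\frac1{\Pi^{5h}}\,\Q[e_1,\dots,e_d].
\]
\end{thm}

The first two non-orientable surfaces have closed formulas, with no bound on sizes.

\begin{thm}[Projective plane and Klein bottle]\label{thm:small}
We have $R_{\No_1}=\gamma\lambda_1$ if $m=1$, and $R_{\No_1}=\gamma^2(1+2\lambda_2)+2s\gamma\lambda_1-1$ if $m=2$. In both cases,
\[
L_{\No_2}=\frac12\sum_{j\ge1}j\lambda_j^2+\sum_{j\ge1}\lambda_{2j}.
\]
When sizes are bounded, this means that $\displaystyle L_{\No_2}=\log\prod_{i\le j}\frac1{1-\rho_i\rho_j}$.
\end{thm}

\begin{exa}\normalfont
Bipartite quadrangulations are in bijection with general maps, and correspond to $m=1$, $p_2=p$, all other weights being zero. Then $d=1$, the variable $\rho=\rho_1$ is the one of \eqref{eq:rho}, and
\[
R_{\No_1}=\frac{\rho(1+4\rho+\rho^2)}{1+\rho+\rho^2}=p+10p^2+\cdots,\qquad
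R_{\No_2}=2p\frac{d}{dp}\log\frac1{1-\rho^2}=4p^2+84p^3+\cdots.
\]
For triangulations ($m=2$, $p_3=p$) we find $R_{\No_1}=9p^2+\cdots$ and $R_{\No_2}=6p^2+174p^4+\cdots$.
\end{exa}

To extend \eqref{eq:slicings}, we introduce the Laurent polynomials
\[
A_k(w)=\sum_{\ell=1}^{k-1}\binom{2k-1}{k+\ell}\big(w^{-\ell}+w^{-\ell+1}+\dots+w^\ell\big).
\]
Given integers $\mu_1,\dots,\mu_f\ge1$ and a non-empty subset $S$ of $\{1,\dots,f\}$, put $n_S=\sum_{i\in S}\mu_i$ and $\lambda_j(S)=(|S|-1)!\,[w^j]\prod_{i\in S}A_{\mu_i}(w)$.

\begin{cor}[Tutte-type formulas]\label{cor:slicings}
Let $h\in\{1,2\}$, $n=\sum_i\mu_i$ and $v=n-f+2-h$, and let $m_k$ be the number of $\mu_i$ equal to $k$. The number of rooted bipartite maps on $\No_h$ with face degrees $2\mu_1,\dots,2\mu_f$ is
\[
\frac{n!}{\prod_km_k!}\sum_{S\ne\emptyset}\frac{\omega_h(S)}{(v+|S|)!}\prod_{i\notin S}\binom{2\mu_i-1}{\mu_i},
\]
where, the last sum below being over ordered pairs of non-empty sets,
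\[
\omega_1(S)=(n_S+1)\lambda_1(S),\qquad
\omega_2(S)=n_S\sum_{j\ge1}\Big(\lambda_{2j}(S)+\frac j2\sum_{S'\sqcup S''=S}\lambda_j(S')\lambda_j(S'')\Big).
\]
\end{cor}

Let $\iota$ be the substitution $\rho_i\mapsto1/\rho_i$ for all $i$, with $s$ and $\gamma$ fixed. By Theorem~\ref{thm:rational} it can be applied to $R_\Su$. Let $R_h^{(k)}=\sum_\fm\binom{v(\fm)}kp_\fm$, summed over all rooted maps of Euler genus $h$, orientable or not, with at least one edge.

\begin{thm}[Reciprocity]\label{thm:reciprocity}
Let sizes be bounded by $K$. For $h\ge2$,
\[
(-1)^h\,\iota R_{\No_h}=R_{\No_h}+\sum_{k=1}^h(d+1)^kR^{(k)}_{h-k}+\mathbf 1_{h=2}\,(d+1)K.
\]
\end{thm}

The rooted series of all orientable surfaces belong to the field $\mathbb K_0=\Q(p_1,\dots,p_K,s,\gamma)$, see \cite{Eynard,CF}. The next theorem says that our change of variables is as small as possible.

\begin{thm}[Exact degree]\label{thm:degree}
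Let sizes be bounded by $K$. For every $h\ge1$,
\[
\mathbb K_0(R_{\No_h})=\Q(s,\gamma,e_1,\dots,e_d),
\]
and $R_{\No_h}$ has degree exactly $2^d$ over $\mathbb K_0$.
\end{thm}

\begin{cor}[No formula in finitely many moments]\label{cor:nomoments}
Consider bipartite maps with no bound on sizes. Let $\ell_1,\dots,\ell_r$ be linear combinations, possibly infinite, of the series $p_k\gamma^k$ with rational coefficients. Then for every $h\ge1$, the series $R_{\No_h}$ is transcendental over $\Q(\ell_1,\dots,\ell_r)$.
\end{cor}

Our last result concerns maps whose faces all have the same degree. On orientable surfaces, the rooted bipartite ones have a series that is rational in $\gamma$.

\begin{thm}[Bipartite $2K$-angulations]\label{thm:genus}
Let $m=1$ and $p_k=0$ for $k\ne K$. Assume that $h=1$, or that $K$ is odd and $h\ge1$. Then the function field $\C(\gamma,R_{\No_h})$ has genus
\[
1+\tfrac12\big((d-1)2^{d-2}-\mathcal N_d\big),
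\]
where $\mathcal N_d$ is the number of binary necklaces of length $d=K-1$. Hence $\gamma$ and $R_{\No_h}$ have a common rational parametrization if and only if $K\le3$.
\end{thm}

\noindent{\bf Remarks on the statements.}
\begin{itemize}
\item The change of variables does not depend on the surface, and the exponent of $\Pi$ does not depend on $K$. Neither the discriminant of $N$ nor any factor such as $1-\rho_i\rho_j\rho_k$ occurs in the denominators.
\item For bipartite maps, the $\rho_i$ are the parameters of the distance-dependent two-point function of planar maps found by Bouttier, Di Francesco and Guitter \cite{BDG}.
\item For $K=2,\dots,6$ the genus in Theorem~\ref{thm:genus} is $0,0,1,4,13$. Thus bipartite octangulations of the projective plane lead to an elliptic curve.
\end{itemize}

\section{The Tutte equation, and the results on rooted series}\label{sec:Tutte}

\subsection{The Tutte equation}

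Let $b\in\{0,1\}$. Let $\cF$ be the series of rooted orientable maps if $b=0$, and of all rooted maps if $b=1$, including the map with one vertex and no edge. The variables $x$, $t$, $\hbar$ mark the size of the root face, the vertices and the Euler genus, and the $p_k$ mark the other faces. Let $\Gamma=\sum_kkx^k\,\partial/\partial p_k$.

\begin{prop}[Classical, see \cite{BC86,Gao93,CDO}]
The series $\cF$ is the unique solution of
\begin{equation}\label{eq:Tutte}
\cF=t+[x^{>0}]\sum_{k\ge1}p_kx^{m-k}\cF+x^m\Big(\cF^2+(1+b)\hbar^2\,\Gamma\cF+b\hbar\,(x\partial_x+m-1)\cF\Big).
\end{equation}
\end{prop}

\begin{proof}
Delete the edge that follows the root corner. If it separates the root face from another face, of size $k$, these faces merge, which gives the second term. Otherwise the root face lies on both sides of the edge, and there are three cases.

The edge may be a bridge, which gives $\cF^2$. Its deletion may leave the map connected and split the root face in two, so that the Euler genus drops by $2$. To undo this we choose a second face, of size $k$, one of its $k$ corners (black ones if $m=1$), and one of the $1+b$ allowed ways of attaching the edge. Finally, if $b=1$, the deletion may leave a single face, of size $k$, so that the Euler genus drops by $1$. The other end of the twisted edge then has $k+m-1$ possible positions.

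Give degree $1$ to $x$ and degree $k$ to $p_k$. All operations on the right-hand side raise the degree by $m$, whence uniqueness.
\end{proof}

For $\kappa\in\Q$, substitute $t=1+\kappa\hbar$ in $\cF$ and let $F_h^\kappa(x)$ be the coefficient of $\hbar^h$. We usually omit $\kappa$, which is non-zero only in the proof of reciprocity. The coefficient of $x^m$ in \eqref{eq:Tutte} gives
\begin{equation}\label{eq:rooted}
[x^m]\cF=\sum_\fm t^{v(\fm)}\hbar^{h(\fm)}p_\fm+t^2+(m-1)b\hbar t,
\end{equation}
summed over the maps counted by $\cF$ that have at least one edge, $h(\fm)$ being the Euler genus.

Let $\Gamma_i$ be the operator $\Gamma$ in a new variable $x_i$. For a finite set $I$ of indices, put $F_h(x,I)=\big(\prod_{i\in I}\Gamma_i\big)F_h(x)$. If sizes are to be bounded, we specialize the $p_k$ only after applying these operators. Let $\cI$ be the space of power series in the $p_k$ and $x_i$ with coefficients in $x^{-m}\Q[x^{-1}]$. Dividing \eqref{eq:Tutte} by $x^m$, we get
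\begin{equation}\label{eq:cong}
\Theta F_h\equiv\sum_{h_1+h_2=h}F_{h_1}F_{h_2}+(1+b)\Gamma F_{h-2}+b(x\partial_x+m-1)F_{h-1}\pmod\cI,
\end{equation}
where series of negative index are zero. Together with $F_h(0)=\mathbf 1_{h=0}+\kappa\mathbf 1_{h=1}$, these congruences are equivalent to \eqref{eq:Tutte}.

\subsection{The kernel and the recursion}

We now pass from $x$ and $x_i$ to the variables $w$ and $w_i$ given by \eqref{eq:xw}. We work with power series in the $p_k$ and $w_i$ whose coefficients lie in $\Q((w))$. Let $\cS$ be the subring of those with coefficients in $\Q[w+w^{-1}]$. It contains $1/M$, and $\cI=x^{-m}\cS$. The linear operator
\[
\cP:\ \sum_ja_jw^j\longmapsto\sum_{j\ge1}(a_j-a_{-j})w^j
\]
vanishes on $\cS$ and fixes every series with only positive powers of $w$.

Let $D=w\,\partial_w$ and $J=D\log x=\gamma x(w^{-1}-w)$. We set
\[
G_h(w,I)=J(w)\prod_{i\in I}J(w_i)\cdot F_h(x,I).
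\]
By the change of variable in a formal residue,
\begin{equation}\label{eq:coeff}
[x^k]F_h=[w^0]\big(x^{-k}G_h\big).
\end{equation}
We also need the functions $\chi=J^2(\gamma x)^{-m}$, $\nu=(m-1)J-D\log J$ and $g_0=w^2/(1-w^2)$. Since $\gamma x=w/(1+w)^2$ for $m=1$, one finds
\begin{equation}\label{eq:chi}
\chi=\frac{(1-w^m)^2}{w^m},\qquad
\nu=\begin{cases}2w/(1-w^2)&(m=1)\\(1+w^2)/(1-w^2)&(m=2)\end{cases},\qquad
D\log\chi=-\nu-1-2g_0.
\end{equation}

\begin{lemma}[The kernel]\label{lem:kernel}
We have $J\,(\Theta-2F_0)=\chi M$.
\end{lemma}

\begin{proof}
Let $u(w)=u_0/2+\sum_{j\ge1}u_jw^j$. Then $\Phi=(\gamma x)^{1-m}u(w)$ is a power series in $w$ with constant term $1$, and
\[
\Phi\,(\Theta-\Phi)=(\gamma x)^{2-2m}u(w)u(1/w).
\]
This lies in $\cI$. For $m=1$ we use here that $u(-1)=0$, so that $u(w)u(1/w)$ is divisible by $1/x$. By uniqueness $\Phi=F_0$. Hence $\Theta-2F_0=(\gamma x)^{1-m}(w^{-1}-w)M=(\gamma x)^{-m}JM$.
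\end{proof}

Put $\phi(w)=\sum_{j\ge1}j\lambda_jw^j$ and $\bar\phi(w)=\phi(1/w)$, so that $D\log M=\bar\phi-\phi$. Put also
\[
T_i=\frac{ww_i}{(w-w_i)^2}-\frac{ww_i}{(1-ww_i)^2}=\sum_{k\ge1}kw_i^k(w^{-k}-w^k).
\]

\begin{prop}[The recursion]\label{prop:rec}
We have
\begin{equation}\label{eq:base}
G_0(w,w_i)=\frac{ww_i}{(1-ww_i)^2},\qquad G_1^\kappa(w)=\kappa+b\,(g_0+\phi).
\end{equation}
If $h+|I|\ge2$, then $G_h(w,I)-Q/(\chi M)\in\cS$, and therefore $G_h(w,I)=\cP\big(Q/(\chi M)\big)$, where
\begin{multline}\label{eq:Q}
Q=\sum_{i\in I}T_i\,G_h(w,I\setminus\{i\})+\sideset{}{'}\sum_{\substack{h_1+h_2=h\\I_1\sqcup I_2=I}}G_{h_1}(w,I_1)G_{h_2}(w,I_2)\\
+(1+b)\,G_{h-2}(w,w,I)+b\,(D+\nu)G_{h-1}(w,I).
\end{multline}
The primed sum omits the two terms that contain $G_0(w,\emptyset)$.
\end{prop}

\begin{proof}
Let $h+|I|\ge1$. Apply $\prod_{i\in I}\Gamma_i$ to \eqref{eq:cong}, using $\Gamma_i\Theta=-xx_i/(x-x_i)^2$. Keep $(\Theta-2F_0)F_h(x,I)$ on the left and put all other terms on the right. Then multiply by $(\gamma x)^m\prod_iJ(w_i)$, noting that $(\gamma x)^m=J^2/\chi$. We have
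\[
J(w)J(w_i)\frac{xx_i}{(x-x_i)^2}=T_i,\qquad J^2(x\partial_x+m-1)F=(D+\nu)(JF).
\]
The first identity follows by taking the mixed second derivative of $\log(x-x_i)$, since $x-x_i$ is $(w-w_i)(1-ww_i)$ times functions of one variable. By Lemma~\ref{lem:kernel}, we obtain $M\,G_h(w,I)\equiv Q/\chi$ modulo $\cS$, and we may divide by $M$. If $h+|I|\ge2$, the series $G_h(w,I)$ has only positive powers of $w$, and the claim follows.

If $h+|I|=1$, then $Q$ involves $G_0(w)=J\Theta/2-\chi M/2$. Both $\Theta\,xx_i/(x-x_i)^2$ and $(x\partial_x+m-1)\Theta$ lie in $\cI$, so the term $J\Theta/2$ can be dropped. Using \eqref{eq:chi}, we get, modulo $\cS$,
\[
G_0(w,w_i)\equiv-\tfrac12T_i,\qquad G_1\equiv-\tfrac b2\big(D\log(\chi M)+\nu\big)=\tfrac b2\big(1+2g_0+\phi-\bar\phi\big).
\]
Applying $\cP$ and using $G_1(0)=\kappa$ gives \eqref{eq:base}.
\end{proof}

The formulas for $R_{\No_1}$ in Theorem~\ref{thm:small} follow at once from \eqref{eq:rooted}, \eqref{eq:coeff} and \eqref{eq:base}.

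\subsection{Rationality, reciprocity and degree of the rooted series}

In this subsection sizes are bounded by $K$. Let $\cR$ be the ring of rational functions over $\Q$, in the variables $w$, $w_i$, $\rho_j$, whose denominator is a product of factors $1-yy'$. Here $y$ and $y'$ are any two of the variables, possibly equal. We use two facts whose proofs are postponed.

\begin{prop}[Denominators]\label{prop:denom}
If $h+|I|\ge1$, then $G_h(w,I)\in E^{h+|I|-1}\cR$. For $h\ge1$, the Taylor coefficients in $w$ of $\Pi^{5h}E^{1-h}G_h(w)$ are polynomials in the $\rho_j$.
\end{prop}

\begin{prop}[Reflection]\label{prop:reflect}
For $h\ge2$, we have $\iota G_h^0(w)=(-1)^hG_h^{b(d+1)}(w)+O(w^{m+1})$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:rational} for rooted series]
Take $\kappa=0$. The polynomials of Proposition~\ref{prop:denom} are series in the $p_k$, hence symmetric in the $\rho_j$. By \eqref{eq:rooted} and \eqref{eq:coeff}, the rooted series of Euler genus $h$ has the required form both for $b=0$ and for $b=1$. The difference of the two is $R_{\No_h}$.
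\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
Proposition~\ref{prop:reflect} and \eqref{eq:coeff} give $(-1)^h\iota[x^m]F_h^0=[x^m]F_h^{b(d+1)}$. We evaluate the right-hand side by putting $t=1+b(d+1)\hbar$ in \eqref{eq:rooted}, and subtract the identity for $b=0$ from the one for $b=1$. The last two terms of \eqref{eq:rooted} contribute only if $h=2$, where they give $(d+1)(d+m)=(d+1)K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Section~\ref{sec:change}, the field $\mathbb K_0$ is generated by $s$, $\gamma$ and the coefficients of $M$. So $\Q(s,\gamma,\rho_1,\dots,\rho_d)$ is the splitting field over $\mathbb K_0$ of $w^dM$, whose roots are the $\rho_j^{\pm1}$. Inverting one $\rho_j$ multiplies both $N(w)N(1/w)$ and $E$ by $\rho_j^{-2}$, hence fixes $M$. The Galois group is therefore the group $\{\pm1\}^d\rtimes\mathfrak S_d$ of signed permutations. The fixed field of $\mathfrak S_d$ is $\Q(s,\gamma,e_1,\dots,e_d)$, which has degree $2^d$ over $\mathbb K_0$ and contains $R_{\No_h}$. It remains to show that $R_{\No_h}$ is not fixed when a non-empty subset of the $\rho_j$ is inverted.

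Suppose that it is fixed by the inversion of $\rho_1,\dots,\rho_{d'}$. By Theorem~\ref{thm:rational}, we may put $\rho_j=0$ for $j>d'$ in this identity. We obtain $\iota R_{\No_h}=R_{\No_h}$ for sizes bounded by $d'+m$. For $h=1$ this contradicts the explicit formula. For $h\ge2$, Theorem~\ref{thm:reciprocity} shows that $(-1)^h(\iota R_{\No_h}-R_{\No_h})$ is a sum of series with non-negative coefficients. One of them is $(d'+1)^hR_0^{(h)}$. It is non-zero, since there are planar quadrangulations and triangulations with at least $h$ vertices. This is again a contradiction.
\end{proof}

\paragraph{What remains to be proved.}
Propositions~\ref{prop:denom} and~\ref{prop:reflect} are proved in Section~\ref{sec:P}. The statements on $L_\Su$ in Theorems~\ref{thm:rational} and~\ref{thm:small} are proved in Section~\ref{sec:unroot}. The two corollaries and Theorem~\ref{thm:genus} are proved in Section~\ref{sec:bip}.

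\section{Action of the operator $\cP$ on rational functions}\label{sec:P}

Sizes are bounded by $K$ throughout this section, so that $\phi=\sum_j\rho_jw/(1-\rho_jw)$.

\subsection{A partial fraction formula}

For a rational function $f$ of $w$, let $f_-$ be the sum of its principal parts at the points $w=\rho_j$ and $w=w_i$.

\begin{lemma}\label{lem:P}
Let $f=\psi/\prod_{a=1}^r(w-y_a)$, where $\psi\in w\cR$ and the $y_a$ are among the $\rho_j$ and $w_i$, with repetitions allowed. Then $\cP f\in\cR$, and
\begin{equation}\label{eq:P}
(\cP f)(w)=f(w)-f_-(w)-f_-(1/w)+f_-(0).
\end{equation}
\end{lemma}

\begin{proof}
The ring $\cR$ is stable under the substitution $w=y_a$. It is thus stable under the divided difference $\psi\mapsto(\psi-\psi|_{w=y_a})/(w-y_a)$. Taking divided differences at $y_1,\dots,y_r$ in turn, we write
\[
f=f_++\sum_{a=1}^r\frac{c_a}{(w-y_a)\cdots(w-y_r)},
\]
where $f_+\in\cR$, and the $c_a\in\cR$ do not depend on $w$. The sum is $f_-$, and $f_-(1/w)$ lies in $\cR$. When we expand in powers of the $\rho_j$ and $w_i$, the series $f_-$ has only negative powers of $w$ and $f_+$ has only non-negative ones. Hence $\cP f=f_+(w)-f_+(0)-f_-(1/w)\in\cR$. This equals \eqref{eq:P} because the rational function $f$ vanishes at $w=0$.
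\end{proof}

\subsection{Proof of Proposition~\ref{prop:denom}}

The functions \eqref{eq:base} lie in $\cR$, and
\begin{equation}\label{eq:invker}
\frac1{\chi M}=\frac{E\,w^{m+d}}{(1-w^m)^2\prod_j(1-\rho_jw)(w-\rho_j)}.
\end{equation}
Each term of \eqref{eq:Q} involves only smaller values of $h+|I|$. The first assertion thus follows by induction from Proposition~\ref{prop:rec} and Lemma~\ref{lem:P}. The functions $\tilde G_h(w,I)=E^{1-h-|I|}G_h(w,I)$ satisfy the same recursion, with $N(w)N(1/w)$ in place of $M$.

To bound the exponent of $\Pi$, define the \emph{order} of a rational function at a point as the multiplicity of its numerator minus that of its denominator. We only consider points with non-zero complex coordinates, and denominators that are products of factors $y$, $y-y'$ and $1-yy'$. Each such factor has order $0$ or $1$. This gives the following rules.
\begin{itemize}
\item A differentiation lowers the order by at most $1$.
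\item Let $y$ and $y'$ have the same value at the point, and let $y-y'$ be absent from the denominator. Then the substitution $y=y'$ does not lower the order.
\item Consequently, if $y$ and $y'$ have the same value at the point, then taking the residue in $y$ at $y=y'$ raises the order by at least $1$.
\end{itemize}

Fix a generic point $\rho^*$ of an irreducible component of $\{\Pi=0\}$, that is, of a hypersurface $\rho_i=\pm1$ or $\rho_i\rho_j=1$. We claim that for all non-zero values of $w$ and of the $w_i$, the order of $\tilde G_h(w,I)$ is at least $-r$, where $r=5h+6|I|-4$.

This is clear for \eqref{eq:base}. In the induction step, $T_i$ has order at least $-2$ and $\nu$ has order at least $-1$, so each of the four kinds of terms in \eqref{eq:Q} has order at least $4-r$. At most two factors of $N(w)N(1/w)$ vanish at the point, and $\chi$ has order at most $2$. So $f=Q/(\chi N(w)N(1/w))$ has order at least $-r$. Now \eqref{eq:P} can be written
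\[
(\cP f)(w)=f(w)-\sum_{y\in\{\rho_j,w_i\}}\operatorname*{Res}_{z=y}f(z)\Big(\frac1{w-z}+\frac w{1-zw}+\frac1z\Big).
\]
The bracket has order at least $-1$, and the third rule proves the claim.

Taking $I=\emptyset$ and $w$ generic, we see that $\tilde G_h(w)$ has a pole of order at most $5h-4$ along each component of $\{\Pi=0\}$. Hence the denominator of $\Pi^{5h}\tilde G_h(w)$ contains only factors $1-w^2$ and $1-\rho_jw$. This proves the second assertion.\qed

\subsection{Proof of Proposition~\ref{prop:reflect}}

Write $f^*$ for the function obtained from $f$ by inverting \emph{all} the variables $w$, $w_i$, $\rho_j$.

\begin{lemma}\label{lem:star}
If both $f$ and $f^*$ have the form required in Lemma~\ref{lem:P}, then $(\cP f)^*=\cP(f^*)$.
\end{lemma}

\begin{proof}
Let $c=(f^*)_-(0)$. The function $(f_-)^*$ has the same principal parts as $f^*$ at the $\rho_j$ and $w_i$. It has no other pole, even at infinity, and it vanishes at $w=0$. Therefore $(f_-)^*=(f^*)_--c$. Letting $w\to\infty$ gives $(f_-(0))^*=-c$. It remains to apply $*$ to \eqref{eq:P}, where the constants add up to $c+c-c=c$.
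\end{proof}

Let $\kappa'=b(d+1)-\kappa$. We prove by induction on $h+|I|\ge1$ that
\begin{equation}\label{eq:star}
G_h^\kappa(w,I)^*=(-1)^h\,G_h^{\kappa'}(w,I).
\end{equation}
The function $G_0(w,w_i)$ is invariant. Since $g_0^*=-1-g_0$ and $\phi^*=-d-\phi$, the identity also holds for $G_1(w)$. Next, $\chi$, $M$ and $T_i$ are invariant under $*$, while $D$ and $\nu$ change sign. So by induction the function $f^\kappa=Q/(\chi M)$ of Proposition~\ref{prop:rec} satisfies $(f^\kappa)^*=(-1)^hf^{\kappa'}$. Lemma~\ref{lem:star} then gives \eqref{eq:star}.

Now take $I=\emptyset$, $h\ge2$ and $\kappa=0$. Equation \eqref{eq:star} says that
\[
\iota G_h^0(w)=(-1)^hG_h^{\kappa'}(1/w).
\]
By \eqref{eq:P},
\[
G_h^{\kappa'}(w)-G_h^{\kappa'}(1/w)=f^{\kappa'}(w)-f^{\kappa'}(1/w)=f^{\kappa'}(w)-(-1)^h\iota f^0(w).
\]
By \eqref{eq:invker}, both rational functions on the right are $O(w^{m+d})$. Since $d\ge1$, the proposition follows.\qed

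\section{Unrooted series, and end of the proof of Theorems~\ref{thm:rational} and~\ref{thm:small}}\label{sec:unroot}

In this section $\kappa=0$. Let $L_h$ be the sum of the $L_\Su$ over the surfaces of Euler genus $h$, restricted to orientable ones if $b=0$. A face of size $k$ carries $2k$ rootings, so $F_h=\Gamma L_h$ for $h\ge1$. Each coefficient of $L_h$ involves finitely many $p_k$, so we may assume that sizes are bounded. We first compute the differential of $L_h$. We then integrate it explicitly for the Klein bottle, and show that no logarithm appears for $h\ge3$.

\subsection{The differential of $L_h$}

A dot denotes a partial derivative with respect to one of the independent variables of Section~\ref{sec:change}, taken at fixed $w$. By \eqref{eq:norm}, the constant term of $\chi M$ is $-2$, so $\chi\dot M$ has none. There is thus a unique Laurent polynomial $U$ such that
\[
DU=\chi\dot M,\qquad U(1/w)=-U(w).
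\]

\begin{lemma}\label{lem:dL}
For $h\ge2$, with $Q$ given by \eqref{eq:Q} for $I=\emptyset$,
\[
\dot L_h=[w^0](G_hU)=[w^0]\frac{QU}{\chi M}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coeff}, we have $\dot L_h=[w^0]\big(G_h\sum_k\dot p_kx^{-k}/k\big)$. Let $V=x^{-m}/m-\sum_kp_kx^{-k}/k$. By \eqref{eq:xw},
\[
\dot V=-\sum_k\frac{\dot p_k}kx^{-k}+\frac{\dot\gamma}\gamma\,\Theta+\Big(\dot s-\frac{s\dot\gamma}\gamma\Big)x\Theta,
\]
and the last term vanishes if $m=1$. For $h\ge2$, the right-hand side of \eqref{eq:cong} has only positive powers of $x$. So $[x^0](\Theta F_h)=0$, and also $[x^{-1}](\Theta F_h)=0$ if $m=2$. Therefore $\dot L_h=-[w^0](G_h\dot V)$.

By Lemma~\ref{lem:kernel}, we have $-DV=J\Theta=\chi M+2G_0$, and $G_0$ has no negative power of $w$. Hence $-\dot V$ and $U$ have the same terms of negative degree. This gives the first equality, since $G_h$ has only positive powers. The second one holds because $G_h-Q/(\chi M)\in\cS$ and $U$ is antisymmetric.
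\end{proof}

\subsection{The Klein bottle}

Let $g=g_0+\phi$ and $\xi=U/(\chi M)$. We subtract the case $b=0$ of Lemma~\ref{lem:dL} from the case $b=1$. Since $G_0(w,w)=g_0(1+g_0)$, we get
\begin{equation}\label{eq:dKlein}
\dot L_{\No_2}=[w^0]\ \xi\,\big(g^2+Dg+\nu g+g_0(1+g_0)\big).
\end{equation}
The Laurent polynomial $U$ vanishes at $w=\pm1$, and to order at least $3$ at the zeros of $\chi$. So the coefficients of $\xi$, as a series in the $p_k$, are antisymmetric Laurent polynomials in $w$, and they vanish at $\pm1$. By \eqref{eq:chi}, the equation $D(\chi M\xi)=\chi\dot M$ becomes
\[
-\dot M/M=-D\xi+\xi\,(\nu+1+2g_0+\phi-\bar\phi).
\]
Let $\Lambda=\frac12\sum_{j\ge1}j\lambda_j^2+\sum_{j\ge1}\lambda_{2j}$. Then $\dot\Lambda=-[w^0](g\dot M/M)$, and an integration by parts gives
\[
\dot\Lambda=[w^0]\ \xi\,\big(g^2+Dg+\nu g+g(1+g_0)-g\bar\phi\big).
\]
Now $[w^0](\xi\phi\bar\phi)=0$ by antisymmetry. The series $\xi g_0\bar\phi$ has Laurent polynomial coefficients, so we may change $w$ into $1/w$ in its constant term. As $g_0(1/w)=-1-g_0(w)$, we find
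\[
[w^0](\xi g\bar\phi)=[w^0](\xi g_0\bar\phi)=[w^0]\big(\xi(1+g_0)\phi\big).
\]
Thus $\dot\Lambda$ equals \eqref{eq:dKlein}. Both $\Lambda$ and $L_{\No_2}$ vanish when all $p_k$ do, so $L_{\No_2}=\Lambda$. Finally,
\[
\log\frac1\Pi=\sum_{k\ge1}\frac1{2k}\Big(\big(\textstyle\sum_i\rho_i^k\big)^2+\sum_i\rho_i^{2k}\Big)=\Lambda.
\]
This completes the proof of Theorem~\ref{thm:small}.\qed

\subsection{Absence of logarithms for $h\ge3$}

It suffices to treat $d\ge5$, since smaller values are obtained by setting some $\rho_j$ to zero. By Lemma~\ref{lem:dL}, the series $L_h$ depends only on $e_1,\dots,e_d$. The coefficients of $U$ are linear in those of $\dot M$, and $M=N(w)N(1/w)/E$. So Proposition~\ref{prop:denom} gives
\begin{equation}\label{eq:form}
\mathrm dL_h=\frac{E^{h-3}}{\Pi^{5h}}\big(E\,\alpha+\beta\,\mathrm dE\big),
\end{equation}
where $\alpha$ is a polynomial $1$-form and $\beta$ is a polynomial in the $e_j$.

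We have $\Pi=N(1)\,N(-1)\,\Pi'$ with $\Pi'=\prod_{i<j}(1-\rho_i\rho_j)$. These three factors are irreducible in $\C[e_1,\dots,e_d]$: the first two are linear, and $\mathfrak S_d$ permutes the factors of the third transitively. We use the following classical fact, a special case of the algebraic de Rham theorem \cite{Grothendieck}. If $f_1,\dots,f_r$ are irreducible polynomials, then every closed rational $1$-form on $\C^d$ that is regular outside $\{f_1\cdots f_r=0\}$ equals $\mathrm d\Phi+\sum_ic_i\,\mathrm df_i/f_i$, where the $c_i$ are constants and $\Phi$ is rational and regular on the same set. Since $h\ge3$, it applies to \eqref{eq:form}, and
\[
\mathrm dL_h=\mathrm d\Phi+c_1\,\mathrm d\log N(1)+c_2\,\mathrm d\log N(-1)+c_3\,\mathrm d\log\Pi'.
\]

We restrict this identity to the line, with coordinate $\tau$, given by
\[
N(w)=(1-\tau w)(1-\mathrm iw^4),\qquad \mathrm i^2=-1.
\]
In general $2E$ is the sum of the squares of the coefficients of $(1-w^m)N(w)$. As $(1-w^m)(1-\tau w)$ has degree at most $3$, this sum has a factor $1+\mathrm i^2$. So $E$ vanishes on the line, and by \eqref{eq:form} the restriction of $\mathrm dL_h$ is zero.

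On the other hand, $N(1)$, $N(-1)$ and $\Pi'$ restrict to non-zero constant multiples of $1-\tau$, $1+\tau$ and $1-\mathrm i\tau^4$. For the last one, note that a product of two fourth roots of $\mathrm i$ is never $1$. These polynomials are pairwise coprime, so taking residues gives $c_1=c_2=c_3=0$.

Thus $L_h$ is rational. By \eqref{eq:form}, the series $\Pi^{5h}L_h$ is a polynomial, and its coefficients are rational numbers. Applying this for $b=0$ and $b=1$ completes the proof of Theorem~\ref{thm:rational}.\qed

\section{Bipartite maps: proof of the corollaries and of Theorem~\ref{thm:genus}}\label{sec:bip}

Let $m=1$. Put $q_k=p_k\gamma^k$, $c_k=\binom{2k-1}k$ and $X=w+2+w^{-1}$. Then $\gamma=1+\sum_kc_kq_k$ and $\Theta=\gamma X-\sum_kq_kX^k$. Hence $M=\gamma-\sum_kq_kB_k$, where
\[
B_k=\sum_{j=1}^k\binom{2k}{k+j}\frac{w^{-j}-w^j}{w^{-1}-w}.
\]
By Pascal's rule, $[w^j]B_k=\sum_{\ell\ge|j|}\binom{2k-1}{k+\ell}$. So $B_k=c_k+A_k$, and
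\begin{equation}\label{eq:Mbip}
M=1-\sum_{k\ge2}q_kA_k(w).
\end{equation}

\subsection{Proof of Corollaries~\ref{cor:slicings} and~\ref{cor:nomoments}}

\begin{proof}[Proof of Corollary~\ref{cor:slicings}]
By \eqref{eq:Mbip}, the number $\lambda_j(S)$ is the derivative of $\lambda_j$ at $q=0$ with respect to the $q_{\mu_i}$, $i\in S$. By the Lagrange inversion formula, for $a\ge1$ and any subset $S'$, the derivative of $\gamma^a$ at $p=0$ with respect to the $p_{\mu_i}$, $i\in S'$, is
\[
\frac{a\,(a+n_{S'}-1)!}{(a+n_{S'}-|S'|)!}\prod_{i\in S'}c_{\mu_i}.
\]
Expand the series of Theorem~\ref{thm:small} in the $q_k=p_k\gamma^k$, and differentiate with respect to $p_{\mu_1},\dots,p_{\mu_f}$. Let $S$ be the set of derivatives that act on the explicit factors $p_k$, and $S'$ its complement. The derivatives in $S'$ act on $\gamma^a$, with $a=n_S+1$ for $R_{\No_1}$ and $a=n_S$ for $L_{\No_2}$. It remains to divide by $\prod_km_k!$ and, for the Klein bottle, to multiply by $n$.
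\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nomoments}]
We may assume that the $\ell_i$ are linearly independent. Suppose that $R_{\No_h}$ is a root of a non-zero polynomial of degree $\delta$ with coefficients in $\Q[\ell_1,\dots,\ell_r]$. Choose $K$ so large that $2^{K-1}>\delta$ and that the $\ell_i$ remain linearly independent when sizes are bounded by $K$. They are then algebraically independent elements of $\mathbb K_0=\Q(q_1,\dots,q_K)$. So the polynomial remains non-zero, which contradicts Theorem~\ref{thm:degree}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus}}

Write $q=q_K$, so that $\C(\gamma)=\C(q)$. The roots $\rho_j^{\pm1}$ of $M$ are the solutions of $B_K=c_K+1/q$. We first compute their Galois group over $\C(q)$.

The difference $X^K-(w^{-1}-w)B_K$ is a polynomial in $w$, and $w^{-1}-w=X\sqrt{1-4/X}$. So $B=B_K$ is the polynomial part, at $X=\infty$, of $X^d(1-4/X)^{-1/2}$. The latter function is annihilated by the operator $X(X-4)\partial_X-(dX-4d-2)$. Applied to $B$, this operator thus gives a bounded polynomial, whose value we read at $X=0$:
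\begin{equation}\label{eq:ODE}
X(X-4)B'-(dX-4d-2)B=(4d+2)\binom{2d}d.
\end{equation}
At a critical point of $B$, this shows that $B\ne0$, and the derivative of \eqref{eq:ODE} gives $X(X-4)B''=dB$. So the $d-1$ critical points are simple and differ from $0$ and $4$. At these points, and at $0$ and $4$, equation \eqref{eq:ODE} determines $X$ from $B(X)$. Hence $B$ takes $d+1$ distinct values there.

The local monodromies of the roots are therefore as follows.
\begin{itemize}
\item At each of the $d-1$ critical values of $B$, two pairs $\{\rho,1/\rho\}$ are exchanged by an involution.
\item At each of the values $B(0)$ and $B(4)$, a single root is exchanged with its inverse.
\item At $q=0$, the $d$ roots that tend to zero are permuted cyclically, and so are their inverses.
\end{itemize}
The action on the $d$ pairs is transitive and generated by transpositions, so it is that of $\mathfrak S_d$. Since the group contains a single inversion, it is the full group $\{\pm1\}^d\rtimes\mathfrak S_d$.

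The stabilizer of $R_{\No_h}$ has the form $W\rtimes\mathfrak S_d$, where $W$ is an $\mathfrak S_d$-stable subgroup of $\{\pm1\}^d$. We claim that $W$ is trivial. If $h=1$, then $R_{\No_1}=\gamma\sum_j\rho_j$. A non-trivial element of $W$ would give a relation $\sum_{j\in S}(\rho_j-1/\rho_j)=0$ with $S\neq\emptyset$. Inverting one $\rho_j$ in it and subtracting, we would get $\rho_j^2=1$, which is false.

Now let $h\ge2$ and let $d$ be even. Theorem~\ref{thm:reciprocity} specializes to our weights, because the $\rho_j$ and $\Pi$ remain non-zero. There are planar $2K$-angulations with arbitrarily many vertices, so the positivity argument in the proof of Theorem~\ref{thm:degree} shows that $(-1,\dots,-1)\notin W$. If $W$ contained a non-constant vector, it would contain all vectors with an even number of minus signs, and $(-1,\dots,-1)$ is one of them. This proves the claim.

So $\C(\gamma,R_{\No_h})$ is the function field of a cover of the $q$-line whose $2^d$ sheets are the choices of one root in each pair. On these sheets, the three kinds of local monodromy act respectively as $2^{d-2}$ disjoint transpositions, as $2^{d-1}$ disjoint transpositions, and as a permutation with $\mathcal N_d$ cycles. By the Riemann--Hurwitz formula, the genus $\mathsf g$ satisfies
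\[
2\mathsf g-2=-2^{d+1}+(d-1)2^{d-2}+2\cdot2^{d-1}+(2^d-\mathcal N_d)=(d-1)2^{d-2}-\mathcal N_d.
\]
For $d=1,2,3,4$ we have $\mathcal N_d=2,3,4,6$, so $\mathsf g=0,0,1,4$. For $d\ge5$ we have $\mathcal N_d\le2^d\le(d-1)2^{d-2}$, so $\mathsf g\ge1$. The last assertion of the theorem follows from L\"uroth's theorem.\qed

\section{Concluding comments}\label{sec:final}

First, Theorem~\ref{thm:genus} leaves out the case where $h\ge2$ and $K\ge4$ is even. Our argument then shows that the stabilizer $W$ is either trivial or the group of vectors with an even number of minus signs. We expect it to be trivial, as it is for generic weights, but we have not proved this. We have also not tried to optimize the exponent $5h$ in Theorem~\ref{thm:rational}.

Second, we used only the values $b=0$ and $b=1$. With $b$ an indeterminate, \eqref{eq:Tutte} governs maps weighted by a measure of non-orientability \cite{CD22,CDO}. The proofs of Propositions~\ref{prop:rec}, \ref{prop:denom} and~\ref{prop:reflect} hold without change in that setting. The shift of the vertex weight by a multiple of $b$ in \eqref{eq:star} resembles the shifts that symmetrize refined partition functions in the physics literature \cite{KW}.

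Finally, both sides of the reciprocity theorem, and the formula $L_{\No_2}=\log(1/\Pi)$, involve only parameters that have a meaning for labelled trees \cite{BDG}. It would be interesting to derive them from the bijections of \cite{CD17,Bettinelli,DL}.

\begin{thebibliography}{ACKM93}\small

\bibitem[ACKM93]{ACKM} J.~Ambj\o rn, L.~Chekhov, C.~F. Kristjansen and Yu.~Makeenko. Matrix model calculations beyond the spherical limit. \emph{Nuclear Phys. B} 404, 1993.

\bibitem[AG00]{AG} D.~Arqu\`es and A.~Giorgetti. Counting rooted maps on a surface. \emph{Theoret. Comput. Sci.} 234, 2000.

\bibitem[BGH26]{BGH} A.~Barhoumi, R.~Gharakhloo and N.~Hayford. Universal asymptotics and exact enumeration of Eulerian maps. arXiv:2607.14342.

\bibitem[BC86]{BC86} E.~A. Bender and E.~R. Canfield. The asymptotic number of rooted maps on a surface. \emph{J. Combin. Theory Ser. A} 43, 1986.

\bibitem[BCR88]{BCR} E.~A. Bender, E.~R. Canfield and R.~W. Robinson. The enumeration of maps on the torus and the projective plane. \emph{Canad. Math. Bull.} 31, 1988.

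\bibitem[Bet22]{Bettinelli} J.~Bettinelli. A bijection for nonorientable general maps. \emph{Ann. Inst. Henri Poincar\'e D} 9, 2022.

\bibitem[BDG03]{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter. Geodesic distance in planar graphs. \emph{Nuclear Phys. B} 663, 2003.

\bibitem[BMS11]{BMS} A.~Brini, M.~Mari\~no and S.~Stevan. The uses of the refined matrix model recursion. \emph{J. Math. Phys.} 52, 2011.

\bibitem[CD17]{CD17} G.~Chapuy and M.~Do\l\k{e}ga. A bijection for rooted maps on general surfaces. \emph{J. Combin. Theory Ser. A} 145, 2017.

\bibitem[CD22]{CD22} G.~Chapuy and M.~Do\l\k{e}ga. Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions. \emph{Adv. Math.} 409, 2022.

\bibitem[CF16]{CF} G.~Chapuy and W.~Fang. Generating functions of bipartite maps on orientable surfaces. \emph{Electron. J. Combin.} 23(3), 2016.

\bibitem[Che11]{Chekhov} L.~Chekhov. Logarithmic potential $\beta$-ensembles and Feynman graphs. \emph{Proc. Steklov Inst. Math.} 272, 2011.

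\bibitem[CE06]{CE} L.~Chekhov and B.~Eynard. Matrix eigenvalue model: Feynman graph technique for all genera. \emph{J. High Energy Phys.} 2006(12), 026.

\bibitem[CDO24]{CDO} N.~K. Chidambaram, M.~Do\l\k{e}ga and K.~Osuga. $\mathfrak b$-Hurwitz numbers from refined topological recursion. arXiv:2412.17502.

\bibitem[DL22]{DL} M.~Do\l\k{e}ga and M.~Lepoutre. Blossoming bijection for bipartite pointed maps and parametric rationality of general maps of any surface. \emph{Adv. in Appl. Math.} 141, 2022.

\bibitem[Eyn16]{Eynard} B.~Eynard. \emph{Counting Surfaces}. Birkh\"auser, 2016.

\bibitem[Gao91]{Gao91} Z.~Gao. The number of rooted triangular maps on a surface. \emph{J. Combin. Theory Ser. B} 52, 1991.

\bibitem[Gao93]{Gao93} Z.~Gao. The number of degree restricted maps on general surfaces. \emph{Discrete Math.} 123, 1993.

\bibitem[GXYZ26]{GXYZ} E.~Garcia-Failde, J.~Xu, D.~Yang and D.~Zagier. On enumeration of $b$-angulations of surfaces from an integrability perspective. arXiv:2604.26354.

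\bibitem[Gro66]{Grothendieck} A.~Grothendieck. On the de Rham cohomology of algebraic varieties. \emph{Publ. Math. IH\'ES} 29, 1966.

\bibitem[KO23]{KO} O.~Kidwai and K.~Osuga. Quantum curves from refined topological recursion: the genus $0$ case. \emph{Adv. Math.} 432, 2023.

\bibitem[KW10]{KW} D.~Krefl and J.~Walcher. Shift versus extension in refined partition functions. arXiv:1010.2635.

\bibitem[Tut62]{Tutte} W.~T. Tutte. A census of slicings. \emph{Canad. J. Math.} 14, 1962.

\end{thebibliography}

\end{document}
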